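\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde O}
\newcommand{\ee}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\conc}{conc}
\setlist{itemsep=2pt,topsep=4pt}
\title{A Short Proof that Knapsack Solutions Can Be\\Approximately Counted in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen, Ma, Mao and Zhang proved that the number of solutions of a knapsack
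inequality with $n$ items can be estimated to relative error $\varepsilon$ in
randomized time $O_\delta(n+\varepsilon^{-(1+\delta)})$, for every fixed
$\delta>0$. We give a much shorter proof of the same bound in the same word RAM
model, for all weights and capacities.

The main step finds integer coordinates, in constant dimension, in which the sum
over a core of items obeys a local limit theorem with any prescribed
inverse-polynomial error. Each prefix count of the core is then the sum of one
polynomial over the lattice points of one polytope. The remaining items are added
by a single importance-sampling estimator. The proof needs no inverse
Littlewood--Offord theorem, no fast Fourier transform and no second change of
measure, and one algorithm covers all values of $n$ and $\varepsilon$.
\end{abstract}

\section*{AI statement}
The arguments and the text of this paper were produced by an AI system. They have
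not been refereed or formally verified.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
An instance of \#Knapsack consists of an integer capacity $T$ and integer weights
$1\le w_1,\ldots,w_n\le T$. A set $A\subseteq[n]$ is \emph{feasible} if its weight
$w(A)=\sum_{i\in A}w_i$ is at most $T$. Since counting the feasible sets exactly is
\#P-hard, one asks for an estimate of
\[
 Z=\#\{A\subseteq[n]:w(A)\le T\}
\]
with relative error $\varepsilon$.

Morris and Sinclair~\cite{MS} gave the first fully polynomial randomized scheme,
using a Markov chain. Dyer~\cite{Dyer} replaced the chain by dynamic programming on
rounded weights followed by sampling. Along his lines, Feng and Jin~\cite{FJ} reached
time $\tO(n^{3/2}\varepsilon^{-2})$, and Jin, Park and Saha~\cite{JPS} reached
$\tO(n\varepsilon^{-2})$ with the help of exponential tilting. Chen, Ma, Mao and
Zhang~\cite{CMMZ} then obtained $O_\delta(n+\varepsilon^{-(1+\delta)})$. Theirs is
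the only proof of this bound that we know of.

Deterministic schemes keep only geometrically spaced values of the counting
function. This idea gave time $\tO(n^3\varepsilon^{-1})$ in~\cite{GKMSVV}, then
$\tO(n^{5/2}\varepsilon^{-3/2})$ in~\cite{GMW} and
$\tO(n^{12/5}\varepsilon^{-7/5})$ in~\cite{JPSdet}.

\subsection{Our result}
We give a new proof of the main theorem of~\cite{CMMZ}.

\begin{theorem}\label{thm:main}
Fix $\delta>0$. There is a randomized algorithm that, given integers
$1\le w_1,\ldots,w_n\le T$ and $0<\varepsilon<1$, runs in time
$O_\delta(n+\varepsilon^{-(1+\delta)})$ and outputs $\widehat Z$ with
$\Pr(|\widehat Z-Z|\le\varepsilon Z)\ge2/3$.
\end{theorem}

The proof uses no lemma of~\cite{CMMZ} or~\cite{JPS}. Beyond textbook material, it
relies on three algorithms for lattices of fixed dimension (Fact~\ref{fact:lattice})
and on linear-time splitting of integers (Fact~\ref{fact:split}).

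\paragraph{Model of computation.}
As in~\cite{CMMZ}, the machine is a word RAM with multiplication, integer division
and unit-cost random words. Its word length is known and equals
$\Theta(\log((n+1)/\varepsilon)+\log(T+1))$. The output is a floating-point number.

\subsection{Overview of the proof}
Let $R$ be of order $n+\varepsilon^{-(1+\delta)}$ and let $k$ be a small power of
$R$. We keep the outer plan of~\cite{CMMZ}: tilt the uniform law, round the weights,
and split the items into a structured \emph{core} and an \emph{exceptional} set from
which few items are selected.

\paragraph{Where the saving comes from.}
Tilting turns $Z$ into an expectation that may be as small as about $1/n$.
In~\cite{CMMZ} the core is evaluated with additive error about $\varepsilon$, at cost
about $1/\varepsilon$. Much of that proof serves to make this error relative and to
share the computation among many residual capacities. We compute the law of the core
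with error $R^{-a}$ for any constant $a$, and each query costs polylogarithmic time.
A loss of a factor $n$ is then harmless. This removes the random periods and
nonuniform transforms, the displaced and second tilts, the conditional local
estimate, the shared baselines, and the separate algorithms for small and large $n$.

\paragraph{Hidden structure.}
The rounding scale is the smallest absolute value of a nontrivial short integer
combination of constantly many random sums (Proposition~\ref{prop:scale}). After
rounding, Parseval's identity shows that short combinations of a sparse random sample
of weights take only polynomially many values. A greedy procedure then gives the
sample coordinates in constant dimension (Lemma~\ref{lem:frame}). We discard the items
without coordinates and resample, until the generators found in one round are short
combinations of the next sample. At that point the characteristic function of the
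core is negligible away from the origin (Theorem~\ref{thm:structure}). This
regularity is the main new ingredient.

\paragraph{Counting the core.}
Fourier inversion now involves one small box. On it, the characteristic function is
determined up to negligible error by constantly many moments, which one scan computes.
The point probabilities are therefore close to an explicit polynomial
(Lemma~\ref{lem:local}), and Barvinok's algorithm sums it over a halfspace.

\paragraph{Adding the exceptional items.}
Their generating function is close to a short signed sum of products of few lists,
with bounded cancellation (Lemma~\ref{lem:expand}). We compress the partial products
to accuracy $\sqrt\varepsilon$ and sample backwards through them. The importance
weight varies by a factor $1+O(\sqrt\varepsilon)$, so about $1/\varepsilon$ samples
suffice (Lemma~\ref{lem:lists}).

\paragraph{Borrowed ideas.}
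The tilt, its price $4n$ and the search by convexity come from~\cite[Lemmas 3.1
and~3.2]{JPS}. Besides the outer plan, we take from~\cite{CMMZ} the pilot samples at
tilted rates, the use of sign compression and of Taylor polynomials in lattice-point
sums, and the quantile table for the core. The power-sum expansion with reserved light
items, compression at accuracy $\sqrt\varepsilon$ corrected by sampling, and access to
unsorted items by splitting are also theirs; Subsection~\ref{sec:sparse} implements
these ideas more briefly. Sampling backwards through counting tables goes back
to~\cite{Dyer}. Lemma~\ref{lem:dual} is a version of the dual-set argument in
Hal\'asz's method~\cite{Halasz,NV}. Greedy dissociated sets and rank reduction by
quotients appear in the work of Tao and Vu~\cite{TVinv},~\cite[Lemma~5.1]{TVjohn}.
Lemma~\ref{lem:local} follows the classical proof of local Edgeworth
expansions~\cite{BR}; see~\cite{DH} for the role of nonzero frequencies.

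\subsection{Organization}
Section~\ref{sec:prelim} sets up the tilt, the lattice tools and the treatment of
exceptional items. Section~\ref{sec:structure} finds the core and
Section~\ref{sec:core} counts it. Section~\ref{sec:assembly} proves
Theorem~\ref{thm:main}. Figure~\ref{fig:deps} shows the dependencies.

\begin{figure}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\hline
Section & Main results & Uses Sections\\
\hline
\ref{sec:prelim} Preliminaries & Lemmas~\ref{lem:tilt}, \ref{lem:compress}, \ref{lem:expand}, \ref{lem:lists} & none\\
\ref{sec:structure} Hidden structure & Proposition~\ref{prop:scale}, Theorem~\ref{thm:structure} & \ref{sec:prelim}\\
\ref{sec:core} Counting the core & Lemma~\ref{lem:local}, Proposition~\ref{prop:table} & \ref{sec:prelim}, \ref{sec:structure}\\
\ref{sec:assembly} Assembly & Theorem~\ref{thm:main} & \ref{sec:prelim}--\ref{sec:core}\\
\hline
\end{tabular}
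\caption{Structure of the proof.}\label{fig:deps}
\end{figure}

\section{Preliminaries}\label{sec:prelim}
This section fixes the parameters and proves the tools that do not depend on the
structure of the weights.

\subsection{Notation and conventions}
\paragraph{Parameters.}
After decreasing them, we may assume that $\delta$ is rational and that
$1/\varepsilon$ is a power of two. Put $D=\lceil600(1+\delta)/\delta\rceil$. Let $k$ be
the least power of two with $k\ge k_0$ and $k^D\ge n+\varepsilon^{-(1+\delta)}$, where
$k_0$ is a large constant depending on $\delta$. Put
\[
 R=k^D,\qquad J=12\log_2R,\qquad \zeta=\varepsilon/100 .
\]
Then $n<R$ and $k^{600}/\varepsilon\le R$, and our goal is time $O(R)$. From now on,
implied constants may depend on $D$, the notation $\tO$ hides a factor $J^{O(1)}$, and
$o(1)$ refers to $k\to\infty$. We use freely that $k$ is large. For example, every
$\tO(1)$ quantity below is at most $k$.

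\paragraph{Notation.}
We write $\ee(t)=\exp(2\pi\mathrm it)$, and $\|t\|$ is the distance from $t$ to the
nearest integer. Vector norms are written with single bars. For a Laurent series
$F=\sum_uF_uz^u$ and $\lambda\ge0$, let
\[
 F[x]=\sum_{u\le x}F_u,\qquad \|F\|_\lambda=\sum_u|F_u|e^{-\lambda u}.
\]
This norm is submultiplicative, and multiplicative on series with nonnegative
coefficients. It satisfies $|F[x]|\le e^{\lambda x}\|F\|_\lambda$. For a set $A$ of
items put $M_A=\prod_{i\in A}(1+z^{w_i})$, so that $Z=M_{[n]}[T]$.

\paragraph{Arithmetic.}
An integer or rational number is \emph{short} if it has $O(\log R)$ bits, and
\emph{long} if it has $O(\log R+\log T)$ bits, for the input capacity $T$. Arithmetic
on long numbers takes constant time. We describe random choices as exact. Making each
with $\tO(1)$ guard bits changes the law of the whole run by $o(1)$ in total variation.

\subsection{A tilt of polynomial price}
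For $\lambda\ge0$ let $X_1,\ldots,X_n$ be independent bits, and put
\[
 p_i=\Pr(X_i=1)=\frac1{1+e^{\lambda w_i}}\le\frac12,\qquad S=\sum_iw_iX_i,\qquad
 C_\lambda=e^{\lambda T}\|M_{[n]}\|_\lambda .
\]
The law $Q$ of $\{i:X_i=1\}$ gives a set $A$ probability
$e^{-\lambda(w(A)-T)}/C_\lambda$. Hence, for every family $\mathcal A$ of sets,
\begin{equation}\label{eq:price}
 \#\{A\in\mathcal A:w(A)\le x\}\le C_\lambda e^{\lambda(x-T)}Q(\mathcal A).
\end{equation}
The \emph{occupancy} of a set of items is the sum of their $p_i$. Since
$1-\cos2\pi t\ge8\|t\|^2$,
\begin{equation}\label{eq:damp}
 |\E\,\ee(tX_i)|=\bigl(1-2p_i(1-p_i)(1-\cos2\pi t)\bigr)^{1/2}\le e^{-4p_i\|t\|^2}.
\end{equation}

\begin{lemma}\label{lem:tilt}
In time $O(R)$ one can find a long rational $\lambda\in[0,n/T]$ with $C_\lambda=O(nZ)$.
\end{lemma}
\begin{proof}
We first show that some $\lambda\in[0,n/T]$ has $C_\lambda\le4nZ$. If $Z\ge2^{n-1}$,
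take $\lambda=0$. Otherwise note that $\E S\le\sum_iw_ie^{-\lambda w_i}\le T/e$ at
$\lambda=n/T$. By Markov's inequality and continuity, some $\lambda$ in the range has
$\Pr(S\le T)=1/2$. Draw two independent sets from $Q$, and turn the first into the
second one item at a time. Every intermediate set has law $Q$. With probability at
least $1/4$, some step $i$ adds item $i$ to a feasible set and makes it infeasible.
For given $i$ at most $Z$ infeasible sets arise in this way, each of probability at
most $1/C_\lambda$. So $1/4\le nZ/C_\lambda$.

It remains to minimize $\log C_{y/T}=y+\sum_i\phi(yt_i)$ over $y\in[0,n]$ within
$O(1)$, where $\phi(u)=\log(1+e^{-u})$ and $t_i=w_i/T$. Round each $t_i$ up to a
multiple of $n^{-2}$; this changes the function by at most $1$. Radix-sort the $t_i$
and cut them greedily into $\tO(\sqrt n)$ groups, each spanning a ratio of at most
$1+n^{-1/2}$. Replace each $t_i$ by the mean of its group. The first-order changes
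cancel, and each second-order change is at most $1/n$ because
$0\le u^2\phi''(u)\le1$. The resulting function is convex and $(n+1)$-Lipschitz, and
can be evaluated in time $\tO(\sqrt n)$. Ternary search finishes the proof.
\end{proof}

For any constant $a$, all $e^{-\lambda w_i}$ and $p_i$ can be computed within $R^{-a}$
in total time $O(R)$. Indeed, they are negligible if $\lambda w_i>J^2$. Otherwise
compute $\lambda w_i$ to $O(\log R)$ bits, cut it into $O(1)$ blocks of $\log_2k$ bits,
and multiply the exponentials of the blocks, read from precomputed tables.

A \emph{pilot of rate $\rho$} is a random set containing each item $i$ independently
with probability $\rho p_i$. To draw it, mark items at rate $\rho$ using geometric
gaps, and keep a marked item with probability $p_i$. We draw $O(J)$ pilots in all, each
with $\rho\le k^{-4}$. With probability $1-o(1)$ there are at most $R/k$ marks in
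total, so we can afford $\tO(1)$ time for each.

\subsection{Lattice tools}
\begin{fact}\label{fact:lattice}
In fixed dimension $r$, the following tasks take time polynomial in the bit length of
the input.
\begin{enumerate}[label=(\alph*)]
\item Solving an integer linear program~\cite{Lenstra}.
\item Summing a rational polynomial, with its degree given in unary, over the integer
points of a rational polytope (\cite{Barvinok} and \cite[Lemma~3.1]{DHKW}, with the
generating function evaluated at $1$).
\item Given a Euclidean norm $|\cdot|$ with rational Gram matrix $G$, finding a basis
$e_1,\ldots,e_r$ of $\Z^r$ with $\prod_l|e_l|\le2^{r^2}\sqrt{\det G}$~\cite{LLL}.
\end{enumerate}
\end{fact}
We call a basis as in (c) \emph{reduced}. By Hadamard's inequality, $e_l$ is at
distance at least $2^{-r^2}|e_l|$ from the span of the other basis vectors. Hence
\begin{equation}\label{eq:reduced}
 |y_l|\,|e_l|\le2^{r^2}|y|\qquad\text{for all }y=\textstyle\sum_ly_le_l\in\R^r .
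\end{equation}
In particular, a shortest nonzero integer vector has bounded coordinates in this basis
and can be found by enumeration.

Our time bound allows no factor $\log T$, so long numbers must be kept out of
Fact~\ref{fact:lattice}. The following form of the Frank--Tardos reduction~\cite{FT}
does this.

\begin{lemma}\label{lem:compress}
Let $r=O(1)$, let $g\in\Z^r$ be long, and let $H\ge1$ be a short integer. In time
$\tO(1)$ one can find a short $\bar g\in\Z^r$ and a map $\psi:\Z\to\Z$, computable in
constant time on long arguments, with the following property. For all $y\in\Z^r$ with
$|y|_1\le H$, the numbers $g\cdot y$ and $\bar g\cdot y$ have the same sign, and
$\psi(g\cdot y)=\bar g\cdot y$.
\end{lemma}
\begin{proof}
We use induction on the number of nonzero entries of $g$; the case $g=0$ is trivial.
Let $M=|g|_\infty$, and round $g/M$ to a short $\tilde g$ within $(8H)^{-r-1}$.
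Dirichlet's theorem gives an integer $1\le q\le(8H)^r$ and $u\in\Z^r$ with
$|q\tilde g-u|_\infty\le1/(8H)$, and Fact~\ref{fact:lattice}(a) finds them. The vector
$g'=qg-Mu$ has $|g'|_\infty\le M/(4H)$. It vanishes wherever $g_l\in\{0,\pm M\}$, so
induction provides $\bar g'$ and $\psi'$. For $|y|_1\le H$,
\[
 q\,(g\cdot y)=M\,(u\cdot y)+g'\cdot y,\qquad|g'\cdot y|\le M/4 .
\]
Thus $u\cdot y$ is the integer nearest to $q(g\cdot y)/M$. Moreover $g\cdot y$ has the
sign of $u\cdot y$, or that of $g'\cdot y$ if $u\cdot y=0$. With
$\Lambda=H|\bar g'|_\infty+1$, take $\bar g=\Lambda u+\bar g'$ and
$\psi(x)=\Lambda s+\psi'(qx-Ms)$, where $s$ is the integer nearest to $qx/M$.
\end{proof}

\subsection{Adding a sparse set of items}\label{sec:sparse}
The two lemmas of this subsection are used in Section~\ref{sec:assembly}. The first
rewrites $M_E$, for a set $E$ of small occupancy, in terms of products with few
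factors. The second estimates a prefix sum of such a product.

Put $K=k^{33}$. Given $E\subseteq[n]$, let $I$ consist of its $4kK^2$ lightest items,
or of all of them if there are fewer. Let $\pi_\ell=\sum_{i\in E\setminus I}z^{\ell w_i}$
and define
\begin{equation}\label{eq:N}
 N=M_I\sum_{j}\ \prod_{\ell\ge1}\frac1{j_\ell!}
 \Bigl(\frac{(-1)^{\ell-1}\pi_\ell}{\ell}\Bigr)^{j_\ell}.
\end{equation}
The sum runs over the $O(K)$ sequences of nonnegative integers with $j_1\le K$ and
$\sum_\ell(\ell-1)j_\ell\le6D$. Let $N^+$ be the same expression without the signs.

\begin{lemma}\label{lem:expand}
Suppose that $C_\lambda\le R^2Z$ and that $E$ has occupancy at most $k^{32}$. Then
\[
 \|N-M_E\|_\lambda\le R^{-5}\|M_E\|_\lambda,\qquad
 \|N^+\|_\lambda\le4\|M_E\|_\lambda,\qquad
 (M_{[n]\setminus E}\,N^+)[T]\le8Z .
\]
\end{lemma}
\begin{proof}
Let $Z^*(x)=M_{[n]}[x]+Ze^{\lambda(x-T)}$. This function is positive and
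nondecreasing, and $Z^*(T)=2Z$. For a power series $F$ put
\[
 \|F\|_*=\sup_x\sum_{u\ge0}|F_u|\frac{Z^*(x-u)}{Z^*(x)} .
\]
This norm is submultiplicative, and taking $x<0$ shows that $\|F\|_\lambda\le\|F\|_*$.

\paragraph{Step 1: the higher power sums are small.}
At least half of the sets of weight at most $x-w_i$ omit item $i$. Adding $i$ to them
and summing over $i\in E$ gives
\[
 \sum_{i\in E}M_{[n]}[x-w_i]\le2\sum_{A:\,w(A)\le x}|A\cap E|
 \le2KM_{[n]}[x]+Ze^{\lambda(x-T)} .
\]
In the last step, the sets with $|A\cap E|>K$ are counted by \eqref{eq:price} and the
Chernoff bound $Q(|A\cap E|>K)\le\exp((e-1)k^{32}-K)\le1/(2nR^2)$. Since
$\sum_{i\in E}e^{-\lambda w_i}\le2k^{32}$, it follows that
\[
 \sum_{i\in E}Z^*(x-w_i)\le2KZ^*(x).
\]
An item $i\in E\setminus I$ is at least as heavy as each item of $I$. Hence
$Z^*(x-w_i)\le2KZ^*(x)/|I|=Z^*(x)/(2kK)$. Applying this $\ell-1$ times and the last
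display once, we get $\|\pi_\ell\|_*\le k^{1-\ell}$ for $\ell\ge2$.

\paragraph{Step 2: truncation.}
Let $V=\sum_{\ell\ge2}(-1)^{\ell-1}\pi_\ell/\ell$. The logarithm series gives
$M_E=M_Ie^{\pi_1}e^V$. Write $N=M_IUW$ and $N^+=M_IUW^+$, where
$U=\sum_{j\le K}\pi_1^j/j!$ and $W$ is the truncation of $e^V$ in \eqref{eq:N}. By
Step~1, the norms $\|e^{-V}\|_*$, $\|W\|_*$ and $\|W^+\|_*$ are at most $2$.
Coefficientwise,
\[
 N^+\le M_Ie^{\pi_1}W^+=M_Ee^{-V}W^+ .
\]
This gives the second claim, and it bounds the quantity in the third by $4Z^*(T)$.

The coefficients of $\exp(\sum_{\ell\ge2}s^{\ell-1}/\ell)$ are at most those of
$1/(1-s)$. So Step~1 also gives $\|e^V-W\|_*\le\sum_{j>6D}k^{-j}\le R^{-6}$. From
$\|\pi_1\|_\lambda\le2k^{32}$ we get $\|e^{\pi_1}-U\|_\lambda\le2^{-K}$. The first
claim now follows from
\[
 M_E-N=M_Ee^{-V}(e^V-W)+M_I(e^{\pi_1}-U)W. \qedhere
\]
\end{proof}

A \emph{list} is a finite multiset $L$ of long integers, identified with
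$\sum_{x\in L}z^x$. A \emph{query} to $L$ asks for $L[x]$ or for the element of a given
rank. The \emph{$\beta$-grid} is the sequence of integers that starts at $0$ and
continues by $j\mapsto\lfloor(1+\beta)j\rfloor+1$. For $0<\beta\le1$ it has
$O(b/\beta)$ points up to $2^b$.

\begin{lemma}\label{lem:lists}
Let $L_1,\ldots,L_s$ be nonempty lists with $s\le b\le R$ and $\prod_j|L_j|\le2^b$.
With $\tO(b^7/\zeta)$ operations and queries one can estimate $(L_1\cdots L_s)[T]$ to
relative error $\zeta$, with failure probability at most $1/R$.
\end{lemma}
\begin{proof}
Let $\beta=1/(4b\lceil\zeta^{-1/2}\rceil)$. For a list $L$, form $\widehat L$ by
rounding each rank $1,\ldots,|L|$ down to the $\beta$-grid and taking the element of
that rank. Then $L[x]\le\widehat L[x]\le(1+\beta)L[x]$ for all $x$. Compute
\[
 G_0=1,\qquad H_j=G_{j-1}\widehat L_j,\qquad G_j=\widehat H_j\qquad(1\le j\le s).
\]
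We store $H_j$ as $O(b^2/\beta^2)$ pairs of values, sorted by their sum, with
cumulative multiplicities. Note that $G_j[x]\ge(L_1\cdots L_j)[x]$ for all $x$. If
$G_s[T]=0$, the answer is zero.

Otherwise put $x_s=T$ and do the following for $j=s,\ldots,1$. Draw a uniform pair
$(u,\hat v)\in G_{j-1}\times\widehat L_j$ subject to $u+\hat v\le x_j$. Then draw a
uniform $v\in L_j$ subject to $u+v\le x_j$. Put
\[
 x_{j-1}=x_j-v,\qquad
 \varphi_j=\frac{H_j[x_j]}{G_j[x_j]}\cdot\frac{L_j[x_j-u]}{\widehat L_j[x_j-u]} .
\]
All draws are possible, since $G_j[x_j]>0$ throughout. The run returns
$G_s[T]\varphi_s\cdots\varphi_1$.

We claim that $G_j[x]\,\E(\varphi_j\cdots\varphi_1\mid x_j=x)=(L_1\cdots L_j)[x]$, where
both sides are zero if $G_j[x]=0$. This is clear for $j=0$. In step $j$, each pair of
elements $(u,v)\in G_{j-1}\times L_j$ with $u+v\le x$ is drawn with probability exactly
$1/(G_j[x]\varphi_j)$. Summing first over $u$, we find that the left side equals
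\[
 \sum_{v\in L_j}G_{j-1}[x-v]\,\E(\varphi_{j-1}\cdots\varphi_1\mid x_{j-1}=x-v),
\]
and the claim follows by induction.

So the returned value is unbiased. Also
$1\ge\varphi_s\cdots\varphi_1\ge(1+\beta)^{-2s}\ge1-\sqrt\zeta/2$, so it lies in an
interval of length at most $\sqrt\zeta$ times its mean. By Hoeffding's inequality, the
average of $J/\zeta$ runs has relative error at most $\zeta/2$, except with probability
$2e^{-J/2}\le1/R$. The other half of the error budget covers floating-point rounding.
The cost is dominated by the $O(b^5/\zeta)$ stored pairs, whose multiplicities have
$O(b)$ bits.
\end{proof}

\section{Hidden structure with a regular core}\label{sec:structure}
This section rounds the weights (Subsection~\ref{sec:scale}), gives coordinates to a
sample of them (Subsection~\ref{sec:frames}), and extracts the core
(Subsection~\ref{sec:regular}). Its result, Theorem~\ref{thm:structure}, is the input
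to Section~\ref{sec:core}. All the additive structure comes from one observation.

\begin{lemma}\label{lem:dual}
Let $\Xi\subseteq[0,1]$ have measure at least $\gamma>0$, and let $\mathcal V$ be a
random set of integers. Suppose that for each $\xi\in\Xi$, with probability at least
$1-\eta$, all $v\in\mathcal V$ satisfy $\|\xi v\|\le1/6$. Then $|\mathcal V|\le8/\gamma$
with probability at least $1-2\eta$.
\end{lemma}
\begin{proof}
Let $\Xi'$ be the set of $\xi\in\Xi$ for which the event holds, and let $\gamma'$ be
its measure. By Markov's inequality, $\gamma'\ge\gamma/2$ with probability at least
$1-2\eta$. Every $v\in\mathcal V$ has $\int_{\Xi'}\cos(2\pi\xi v)\,d\xi\ge\gamma'/2$.
Parseval's identity for the indicator of $\Xi'$ gives
$|\mathcal V|(\gamma'/2)^2\le\gamma'$.
\end{proof}

\subsection{Choosing the rounding scale}\label{sec:scale}
The scale must be fine enough to lose few feasible sets, and coarse enough to create
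many frequencies at which most weights have small phase. Fix $\lambda$ by
Lemma~\ref{lem:tilt} and let $d=9D$. Draw $d$ independent pilots of rate $k^{-4}$. Let
$S_j$ be the sum of the weights in the $j$th pilot, taken with independent uniform
signs. Define
\[
 h=\max(1,h_0),\qquad
 h_0=\min\Bigl\{\Bigl|\sum_jc_jS_j\Bigr|:c\in\Z^d,\ 0<|c|_\infty\le k\Bigr\}.
\]
To compute $h_0$, apply Lemma~\ref{lem:compress} to $(S_1,\ldots,S_d)$ with $H=2dk$.
This preserves the signs and the order of the combinations, so $O(1)$ short integer
programs find a minimizer.

\begin{proposition}\label{prop:scale}
With probability $1-o(1)$, the weights $x_i=\lceil w_i/h\rceil$ have the following
properties.
\begin{enumerate}[label=(\alph*)]
\item At capacity $\lfloor T/h\rfloor$ they have between $(1-R^{-2})Z$ and $Z$ feasible sets.
\item The set $\Xi=\{\xi\in[0,1]:\sum_ip_i\|\xi x_i\|^2\le k^5\}$ has measure at least $R^{-11}/3$.
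\end{enumerate}
\end{proposition}
\begin{proof}
For an integer random variable $X$, let $\conc(X,t)$ be the largest probability that it
gives to $t$ consecutive integers.

(a) Let $h_1$ be the least positive integer with $\conc(S,h_1)>R^{-7}$. Let $S'$ and
$S_j'$ be the sums $S$ and $S_j$ with each $w_i$ replaced by $w_i'=\lceil w_i/h_1\rceil$.
When $S$ is confined to $h_1$ consecutive integers, $S'$ takes at most $n+1$ values. So
$S'$ has an atom of mass at least $R^{-8}$. By Fourier inversion and \eqref{eq:damp},
\[
 R^{-8}\le\int_0^1\exp\Bigl(-4\sum_ip_i\|\xi w_i'\|^2\Bigr)\,d\xi .
\]
Hence the $\xi$ with $\sum_ip_i\|\xi w_i'\|^2\le k$ have measure at least $R^{-8}/2$.
For such $\xi$, the independence of the signs gives
$\E\|\xi S_j'\|^2\le k^{-4}\sum_ip_i\|\xi w_i'\|^2\le k^{-3}$. So, with probability
$1-O(1/k)$, we have $\|\xi S_j'\|\le1/(6dk)$ for all $j$.

By Lemma~\ref{lem:dual}, with probability $1-o(1)$ the sums $\sum_jc_jS_j'$ with
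$0\le c_j\le k$ take at most $16R^8<k^d$ values. Two of them coincide. Since
$|S_j-h_1S_j'|\le n(h_1-1)$, we obtain $h_0\le dkn(h_1-1)$.

Rounding creates no new feasible set, and it loses none if $h=1$. If $h>1$, then
$h_1>1$, and every lost set has weight in $(T-nh,T]$. By \eqref{eq:price}, the number
of lost sets is at most
\[
 C_\lambda\,dkn^2\conc(S,h_1-1)\le C_\lambda\,dkn^2R^{-7}\le R^{-2}Z .
\]

(b) Let $S_0$ be an independent copy of $S_1$, and let $h_2$ be the least positive
integer with $\conc(S_0,h_2)>R^{-10}$. We show that $h\ge h_2$ with probability
$1-o(1)$, and may assume $h_2\ge2$. Fix $c\ne0$ and condition on all the $S_j$ except
one with $c_j\ne0$. The event $|\sum_jc_jS_j|<h_2$ confines the remaining one to
$2h_2-1\le3(h_2-1)$ consecutive integers, so it has probability at most $3R^{-10}$.
There are only $O(R^9)$ vectors $c$.

Now fix $h\ge h_2$, and let $S_0''$ be $S_0$ with each $w_i$ replaced by $x_i$. When
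$S_0$ is confined to $h$ consecutive integers, $S_0''$ takes at most $2n+1$ values. So
it has an atom of mass at least $R^{-11}/2$. Its characteristic function is
\[
 \prod_i\bigl(1-k^{-4}p_i(1-\cos2\pi\xi x_i)\bigr),
\]
which lies in $[0,e^{-8k}]$ outside $\Xi$. Fourier inversion gives (b).
\end{proof}

From now on we condition on this event and replace $w_i$, $T$ and $\lambda$ by $x_i$,
$\lfloor T/h\rfloor$ and $\lambda h$. The weights remain positive integers. Neither
$C_\lambda$ nor any $p_i$ increases, so (b) remains true. The old data satisfy
$h\le nT$ and $\lambda\le n/T$. The new data therefore satisfy
\begin{equation}\label{eq:standing}
 C_\lambda\le R^2Z,\qquad \lambda w_i\le R^2\quad\text{for all }i .
\end{equation}

\subsection{Constructing coordinates on a sample}\label{sec:frames}
Call a sequence of weights \emph{tame} if its integer combinations with coefficient
$1$-norm at most $k^7$ take at most $R^{12}=2^J$ values. We show how to give a tame
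sequence coordinates in constant dimension.

A \emph{frame} consists of a vector $v\in\Z^m$ of \emph{pivots}, an integer matrix
$\Phi$ mapping $\Z^m$ onto $\Z^r$, and a vector $g\in\Z^r$ with $g\cdot\Phi c=v\cdot c$
for all $c$. We call $g\cdot y$ the \emph{value} of $y$, so the columns of $\Phi$ have
the pivots as their values. A frame defines a Euclidean norm and a family of sets of
integers:
\[
 |y|_\Phi=\min\{|c|_2:c\in\R^m,\ \Phi c=y\},\qquad
 \cP(s)=\{g\cdot y:y\in\Z^r,\ |y|_\Phi\le s\}.
\]
The Gram matrix of this norm is $(\Phi\Phi^\top)^{-1}$, and each column of $\Phi$ has
norm at most $1$. A \emph{relation} is a nonzero $y\in\Z^r$ of value zero. We use two
operations.
\begin{itemize}
\item To \emph{append} a weight $x$, replace $(v,\Phi,g)$ by
$((v,x),\Phi\oplus(1),(g,x))$. The new squared norm of $(y,s)$ is $|y|_\Phi^2+s^2$.
\item To \emph{quotient} by a shortest relation $y^*$, which is a primitive vector,
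take a surjective homomorphism $\Pi:\Z^r\to\Z^{r-1}$ with kernel $\Z y^*$. Replace
$\Phi$ by $\Pi\Phi$, and $g$ by the $g'$ with $g'\cdot\Pi y=g\cdot y$. The new norm of
$\Pi y$ is $\min_{s\in\R}|y+sy^*|_\Phi$.
\end{itemize}
Neither operation shrinks any $\cP(s)$. To \emph{$t$-reduce} a frame, quotient as long
as there is a relation of norm less than $t$. Then change coordinates so that the
standard basis $e_1,\ldots,e_r$ is reduced for $|\cdot|_\Phi$.

The \emph{frame of} a sequence is built from the empty frame by one scan. Whenever the
current weight is outside $\cP(k)$, we append it and $k^3$-reduce. At the end, $\cP(k)$
contains the whole sequence. Ties are broken by a fixed rule, so the frame is
determined by its pivots. Its \emph{refinement} is obtained by $k^6$-reducing it.

\begin{lemma}\label{lem:frame}
The frame of a tame sequence, with $t=k^3$, and its refinement, with $t=k^6$, have the
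following properties.
\begin{enumerate}[label=(\alph*)]
\item $m\le J$ and $r\le12D$.
\item Every $y\in\Z^r$ with $|y|_\Phi\le t$ equals $\Phi c$ for some $c\in\Z^m$ with $|c|_1\le kt$.
\item $|e_l|_\Phi=O(1)$ for all $l$, the matrix $\Phi$ is short, and $|g|_\infty\le k^7\max_iw_i$.
\item Given a weight $x$, one can find in constant time the unique $y\in\Z^r$ of value
$x$ with $|y|_\Phi\le k^2$, or report that there is none.
\end{enumerate}
Both are computed in time $\tO(1)$ per element of the sequence.
\end{lemma}
\begin{proof}
The arguments apply after every reduction during the scan.

\paragraph{Step 1: the number of pivots.}
While $m\le J$, every $\{0,\pm1\}$-combination of the pivots lies in $\cP(k)$, so the
next pivot is not such a combination. If there were $J+1$ pivots, they would have
$2^{J+1}$ distinct subset sums, contrary to tameness.

\paragraph{Step 2: short representations.}
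We claim that every $y\in\Z^r$ equals $\Phi c$ for an integer vector $c$ with
$|c|_2\le|y|_\Phi+(m-r)t$. Appending preserves this, by the triangle inequality in the
plane. A quotient increases $m-r$ by one. By rounding the optimal $s$, each new lattice
point has an integer preimage whose norm is larger by at most $t/2$. This proves the
claim. For $|y|_\Phi\le t$ it gives $|c|_1\le\sqrt m(m+1)t\le kt$, which is (b).

\paragraph{Step 3: dimension and bit lengths.}
Choose $r$ independent columns of $\Phi$. Their $k^r$ combinations with coefficients in
$\{0,\ldots,k-1\}$ differ pairwise by less than $t$ in norm, so they have distinct
values. By tameness $k^r\le R^{12}$, which completes (a).

Some column of $\Phi$ has a nonzero $l$th entry, so \eqref{eq:reduced} gives
$|e_l|_\Phi=O(1)$. Then (b) bounds $g_l=g\cdot e_l$. If $|e_l|_\Phi<1$, then $e_l$ is
not a relation, and its multiples of norm at most $1$ have distinct values. By (b) and
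tameness, $|e_l|_\Phi\ge R^{-12}$. Now \eqref{eq:reduced} shows that $\Phi$ is short.

Between two changes of basis there are $O(1)$ operations. Each $\Pi$ is obtained from
$O(1)$ extended gcd computations on the entries of $y^*$. Hence at all times $\Phi$ and
all integer vectors of norm at most $t$ are short, and $g$ is long.

\paragraph{Step 4: finding relations and coordinates.}
Apply Lemma~\ref{lem:compress} to $g$, with $H$ large enough to cover all integer
vectors of norm at most $t$. Consider the norm given by
$|y|_\circ^2=|y|_\Phi^2+t^2(\bar g\cdot y)^2$. The nonzero integer vectors with
$|y|_\circ<t$ are exactly the relations of norm less than $t$, and the two norms agree
on them. So each step of a reduction is a shortest-vector computation on short data.

For (d) we use Babai's rounding~\cite{Babai}. After the reduction, every nonzero
integer vector has $|y|_\circ\ge t$. Precompute a basis reduced for $|\cdot|_\circ$ and
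the rational minimizer $u$ of $|u|_\Phi^2+t^2(\bar g\cdot u-1)^2$. Then $\psi(x)u$
minimizes
\[
 q(y)=|y|_\Phi^2+t^2(\bar g\cdot y-\psi(x))^2
\]
over $\R^r$, so $|y-\psi(x)u|_\circ^2\le q(y)$ for all $y$. A vector $y$ as in (d) has
$q(y)\le k^4$. By \eqref{eq:reduced}, its coordinates in the precomputed basis are
within $O(k^2/t)<1/2$ of those of $\psi(x)u$. We round the latter, and check the value
and the norm of the result exactly.
\end{proof}

\subsection{Making the core regular}\label{sec:regular}
Coordinates alone do not give a local limit theorem. For instance, all but one of the
coordinate vectors might lie in a proper sublattice. Part (b) of the next theorem
excludes every obstruction of this kind.

\begin{theorem}\label{thm:structure}
With probability $1-o(1)$, one can compute in time $O(R)$ a partition of $[n]$ into a
core $\cC$ and an exceptional set $E$, a dimension $r\le12D$, a vector $g\in\Z^r$ with
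$|g|_\infty\le k^7\max_iw_i$, and short vectors $a_i\in\Z^r$ with $w_i=g\cdot a_i$ for
$i\in\cC$, such that:
\begin{enumerate}[label=(\alph*)]
\item $E$ has occupancy at most $k^{32}$;
\item every $\alpha\in[-\frac12,\frac12]^r$ with
$\sum_{i\in\cC}p_i\|\alpha\cdot a_i\|^2\le k$ satisfies $|\alpha|_\infty\le1/k$ and
$|\alpha\cdot a_i|\le1/k$ for all $i\in\cC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Draw independent pilots $P_1,\ldots,P_{J+2}$ of rate $k^{-30}$, and put $\cC_0=[n]$. In
round $j$, build the frame of the weights in $P_j\cap\cC_{j-1}$. Write $\cP_j(s)$ for
its sets, and define
\[
 \cC_j=\{i\in\cC_{j-1}:w_i\in\cP_j(k)\}.
\]
Membership in $\cC_j$ is tested only for pilot items. Call round $j\le J+1$
\emph{stable} if all its pivots lie in $\cP_{j+1}(k^2)$.

The \emph{output of round $j$} uses the refinement $(v,\Phi,g)$ of its frame. The core
is $\cC=\{i:w_i\in\cP(k)\}\supseteq\cC_j$, and $a_i$ is the vector of value $w_i$ and
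norm at most $k$. The algorithm computes and returns only the output of the first
stable round.

\paragraph{Step 1: the pilots are tame.}
Let $\xi$ lie in the set $\Xi$ of Proposition~\ref{prop:scale}(b). The items with
$\|\xi w_i\|>k^{-8}$ have occupancy at most $k^{21}$, so with probability at least
$1-k^{-8}$ no pilot contains one. In that case every combination $x$ of pilot weights
with coefficient $1$-norm at most $k^7$ has $\|\xi x\|\le1/k$. By Lemma~\ref{lem:dual},
the union of the pilots is tame with probability $1-o(1)$. On this event
Lemma~\ref{lem:frame} applies in every round. It gives the running time and the bounds
on $r$, $g$ and the $a_i$. The probabilities in Steps 3 and~4 are computed without
conditioning on tameness, and the failure events are combined by a union bound.

\paragraph{Step 2: some round is stable.}
Otherwise each round $j\le J+1$ has a pivot $x_j\notin\cP_{j+1}(k^2)$. All pivots of
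later rounds lie in $\cP_{j+1}(k)$. So $x_j$ is not a $\{0,\pm1\}$-combination of
$x_{j+1},\ldots,x_{J+1}$. The $x_j$ then have $2^{J+1}$ distinct subset sums, contrary
to tameness.

\paragraph{Step 3: the exceptional occupancy.}
Condition on $\cC_{j-1}$. There are at most $(n+1)^J$ candidate frames with at most $J$
pivots. If a candidate would remove occupancy more than $k^{31}$ from $\cC_{j-1}$, then
$P_j$ avoids the removed items with probability at most $e^{-k}$. But $P_j$ does avoid
$\cC_{j-1}\setminus\cC_j$. A union bound shows that, with probability $1-o(1)$, no
round removes occupancy more than $k^{31}$. This proves (a).

\paragraph{Step 4: regularity.}
For each $j\le J+1$ whose output violates (b), fix a violating $\alpha$ as a function
of $P_1,\ldots,P_j$. The items of its core with $\|\alpha\cdot a_i\|>k^{-12}$ have
occupancy at most $k^{25}$. The independent pilot $P_{j+1}$ contains one of them with
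probability at most $k^{-5}$. With probability $1-o(1)$ this happens for no $j$.
Suppose that such a round $j$ is nevertheless stable. We derive a contradiction.

Let $a$ be a column of the refined matrix $\Phi$. Its value is a pivot of round $j$, so
it lies in $\cP_{j+1}(k^2)$. Lemma~\ref{lem:frame}(b), applied to the frame of round
$j+1$, gives integers $c_i$ with
\[
 g\cdot a=\sum_{i\in P_{j+1}\cap\cC_j}c_iw_i,\qquad|c|_1\le k^4 .
\]
The vector $a-\sum_ic_ia_i$ has value zero and norm at most $1+k^5$. It is zero,
because the refinement has no relation of norm less than $k^6$. Hence
$\|\alpha\cdot a\|\le k^{-8}$ for every column $a$. Lemma~\ref{lem:frame}(b), now
applied to the refinement, gives
\[
 \|\alpha\cdot y\|\le1/k\qquad\text{for all }y\in\Z^r\text{ with }|y|_\Phi\le k^6 .
\]
Take $y=se_l$ for $s=1,2,\ldots,\lfloor k^6/|e_l|_\Phi\rfloor$. Since
$|\alpha_l|\le1/2$, induction on $s$ shows that $|s\alpha_l|\le1/k$ throughout. Thus
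$|\alpha_l|\le2k^{-7}|e_l|_\Phi\le1/k$. By \eqref{eq:reduced}, every $i\in\cC$ has
$|\alpha\cdot a_i|=O(k^{-7}|a_i|_\Phi)\le1/k$. So $\alpha$ does not violate (b), a
contradiction.
\end{proof}

\section{Counting the core}\label{sec:core}
This section turns the output of Theorem~\ref{thm:structure} into one explicit list,
which stands for the core in Section~\ref{sec:assembly}. Let
$Y=\sum_{i\in\cC}a_iX_i$, with mean $\mu$ and covariance
$\Sigma=\sum_{i\in\cC}p_i(1-p_i)a_ia_i^\top$. If $r=0$, the core is empty and
everything below is trivial.

\subsection{A local estimate of arbitrary polynomial accuracy}
\begin{lemma}\label{lem:local}
In time $O(R)$ one can compute a rational polytope and a rational polynomial $f$, both
of size $\tO(1)$, with $\deg f=O(J^2)$. The set $\Omega$ of integer points of the
polytope consists of short vectors, $R^{-O(1)}\le f\le2$ on $\Omega$, and
\[
 \Pr(Y\notin\Omega)+\sum_{y\in\Omega}|f(y)-\Pr(Y=y)|\le R^{-5}.
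\]
\end{lemma}
\begin{proof}
One scan computes all sums $\sum_{i\in\cC}p_i^{s_0}a_{i1}^{s_1}\cdots a_{ir}^{s_r}$ of
bounded degree, to any fixed inverse-polynomial accuracy. These moments include $\mu$
and $\Sigma$. All further work takes time $\tO(1)$.

\paragraph{Step 1: normalization.}
On the convex set $\mathcal E=\{\alpha:\alpha^\top\Sigma\alpha\le k/2\}$ we have
$\sum_ip_i\|\alpha\cdot a_i\|^2\le k$. By Theorem~\ref{thm:structure}(b), the part of
$\mathcal E$ in $[-\frac12,\frac12]^r$ lies in $[-\frac1k,\frac1k]^r$. By convexity, so
does all of $\mathcal E$. Hence $\Sigma\succeq\mathrm{Id}$, and
$|\alpha\cdot a_i|\le1/k$ on $\mathcal E$.

An approximate Cholesky factorization gives a short matrix $B$ with
$\frac12\mathrm{Id}\preceq B\Sigma B^\top\preceq\mathrm{Id}$. Its operator norm is at
most $1$, and that of its inverse is $R^{O(1)}$. Let $\Theta=[-J,J]^r$. Then
$B^\top\Theta\subseteq\mathcal E$, so $|\theta\cdot Ba_i|\le1/k$ for all
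$\theta\in\Theta$. With a short approximation $\tilde\mu$ of $\mu$, put
\[
 \Omega=\{y\in\Z^r:|B(y-\tilde\mu)|_\infty\le J\}.
\]
Each coordinate of $B(Y-\mu)$ has variance at most $1$ and independent summands of size
at most $1/k$. Bernstein's inequality gives $\Pr(Y\notin\Omega)\le2re^{-J^2/3}$. Fix
$\eta=R^{-O(1)}$ with $\eta|\Omega|\le R^{-6}$.

\paragraph{Step 2: only one box matters.}
Let $\alpha\in[-\frac12,\frac12]^r\setminus B^\top\Theta$. Either
$\sum_ip_i\|\alpha\cdot a_i\|^2>k$, or by Theorem~\ref{thm:structure}(b) this sum equals
$\sum_ip_i(\alpha\cdot a_i)^2\ge\alpha^\top\Sigma\alpha\ge J^2/2$. In both cases
\eqref{eq:damp} gives $|\E\,\ee(\alpha\cdot Y)|\le e^{-2J^2}$. Fourier inversion, with
$\alpha=B^\top\theta$, therefore yields
\[
 \Pr(Y=y)=|\det B|\int_\Theta
 \exp\Bigl(\sum_{i\in\cC}\kappa_i(\theta\cdot Ba_i)-2\pi\mathrm i\,\theta\cdot B(y-\mu)\Bigr)d\theta
 +O(e^{-2J^2}),
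\]
where $\kappa_i(t)=\log(1-p_i+p_i\ee(t))-2\pi\mathrm ip_it$.

\paragraph{Step 3: two Taylor expansions.}
On the complex disc $|t|\le1/10$, the function $\kappa_i$ is analytic and $O(p_i)$, and
$\kappa_i(0)=\kappa_i'(0)=0$. Its Taylor coefficients are polynomials in $p_i$. Since
$|\theta\cdot Ba_i|\le1/k=R^{-1/D}$, truncating every $\kappa_i$ at a large
\emph{constant} degree changes the exponent by at most $\eta/k$. The exponent becomes a
polynomial in $(\theta,y)$ whose coefficients are given by the moments. We round their
real and imaginary parts to short rationals, at a further cost of $\eta/k$.

For $\theta\in\Theta$ we have $\sum_ip_i(\theta\cdot Ba_i)^2\le2rJ^2$. So the exponent
has modulus $O(J^2)$ on $\Theta\times\Omega$, and $\exp$ may be replaced by its Taylor
polynomial of degree $O(J^2)$, with error $\eta/k$. The true integrand has modulus at
most $1$, and $|\det B|\operatorname{vol}\Theta=\tO(1)$. Integrating term by term and
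taking the real part, we obtain a polynomial in $y$ that is within $\eta$ of $\Pr(Y=y)$
on $\Omega$. Let $f$ be this polynomial plus $2\eta$.
\end{proof}

\subsection{A table of prefix counts}
Undoing the tilt gives
$M_\cC=\|M_\cC\|_\lambda\sum_y\Pr(Y=y)e^{\lambda g\cdot y}z^{g\cdot y}$. Define
\[
 F=\|M_\cC\|_\lambda\sum_{y\in\Omega}f(y)e^{\lambda g\cdot y}z^{g\cdot y}.
\]
Its coefficients are nonnegative, and by Lemma~\ref{lem:local},
\begin{equation}\label{eq:F}
 \|F-M_\cC\|_\lambda\le R^{-5}\|M_\cC\|_\lambda .
\end{equation}

\begin{proposition}\label{prop:table}
Let $1\le b\le R$ be an integer, and suppose $F[T]>0$. In time $O(R)+\tO(b^3/\zeta)$ one
can compute a number $\omega>0$ and a list $L_0$ of at most $2^b$ elements, stored as
$O(b/\zeta)$ values with multiplicities, such that
\[
 0\le F[x]-\omega L_0[x]\le2\zeta F[x]+2^{-b}F[T]\qquad\text{for all }x\le T .
\]
\end{proposition}
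\begin{proof}
Lemma~\ref{lem:compress} gives a short $\bar g$ that orders $\Omega$ exactly as $g$
does. One scan computes $\|M_\cC\|_\lambda$ to relative error $R^{-3}$.

\paragraph{Step 1: one prefix count.}
For $y_0\in\Omega$,
\[
 F[g\cdot y_0]=\|M_\cC\|_\lambda\,e^{\lambda g\cdot y_0}
 \sum_{y\in\Omega:\ \bar g\cdot y\le\bar g\cdot y_0}f(y)e^{\lambda g\cdot(y-y_0)} .
\]
The sum is at least $f(y_0)\ge R^{-O(1)}$, so it is enough to find it with
inverse-polynomial additive error. By \eqref{eq:standing}, $|\lambda g|_\infty\le R^3$,
and we may round $\lambda g$ to a short vector $u$. Drop the terms with
$u\cdot(y-y_0)<-J^2$. In the others, replace the exponential by its Taylor polynomial of
degree $O(J^2)$. What remains is the sum of a polynomial over the integer points of a
polytope. By Fact~\ref{fact:lattice}(b), we obtain $F[g\cdot y_0]$ to relative error
$R^{-2}$ in time $\tO(1)$.

\paragraph{Step 2: quantiles.}
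For an integer $t$ let $x(t)=\max\{g\cdot y:y\in\Omega,\ \bar g\cdot y\le t\}$, with
$\max\emptyset=-\infty$. We compute it by maximizing $\bar g\cdot y$, using
Fact~\ref{fact:lattice}(a). It is nondecreasing in $t$, and only short $t$ matter.
Step~1 gives deterministic estimates $\tilde F(t)$ with
\[
 \tilde F(t)\le F[x(t)]\le(1+\zeta)\tilde F(t).
\]
By bisection, find $t^*$ such that $x(t^*)$ is the largest exponent of $F$ not
exceeding $T$. Put $\omega=2^{-b}\tilde F(t^*)$. For each point $1\le j\le2^b$ of the
$\zeta$-grid, bisection finds $t_j\le t^*$ with
$\tilde F(t_j-1)<j\omega\le\tilde F(t_j)$; this does not require $\tilde F$ to be
monotone. Define $L_0$ by $L_0[x]=\max\{j:x(t_j)\le x\}$, with value $0$ if there is no
such $j$. Then $\omega L_0[x]\le F[x]$.

Conversely, let $x\le T$ and let $j$ be the grid point after $L_0[x]$. If $j\le2^b$,
then $x<x(t_j)$, so $F[x]\le F[x(t_j-1)]\le(1+\zeta)j\omega$. If $j>2^b$, the same bound
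follows from $F[x]\le F[T]$. Since $j\le(1+\zeta)L_0[x]+1$ and $\omega\le2^{-b}F[T]$,
the claim follows.
\end{proof}

\section{Assembly}\label{sec:assembly}
This section proves Theorem~\ref{thm:main}. We have no time to sort the exceptional
items by comparisons, and use the following result instead.

\begin{fact}[Han and Thorup~\cite{HT}]\label{fact:split}
In linear time, $m$ distinct word-size integers can be split into a sequence of blocks
of size at most $\sqrt m$, each lying entirely below the next.
\end{fact}

That algorithm uses constants that depend on the word length. They can be computed in
time $\tO(1)$ for words of at most $J^4$ bits. For longer words, one can sort completely
in expected linear time~\cite{AHNR}. This case distinction is taken from~\cite{CMMZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:tilt}, Proposition~\ref{prop:scale}, Theorem~\ref{thm:structure}
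and Lemma~\ref{lem:local}. Rounding changes the count by a fraction at most $R^{-2}$. So
it suffices to estimate the rounded count, again called $Z$, to relative error
$\varepsilon/2$.

\paragraph{Step 1: the algorithm.}
Make the weights in $E$ distinct by appending their indices. Apply
Fact~\ref{fact:split} recursively $\lceil\log_2D\rceil$ times, until the blocks have
size at most $k$. A query is then answered by a binary search over the blocks and by
sorting one block, in time $\tO(k)$. This yields the set $I$ in \eqref{eq:N} and answers
all queries to the lists $\pi_\ell$.

Compute $\omega$ and $L_0$ by Proposition~\ref{prop:table} with $b=k^{69}$. By
\eqref{eq:N}, the number $\omega(L_0N)[T]$ is a linear combination, with known
coefficients, of $O(K)$ prefix sums of products of lists. The factors of a product are
$L_0$, the lists $1+z^{w_i}$ for $i\in I$, and at most $K+6D$ lists $\pi_\ell$. Products
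with an empty factor vanish. Estimate each of the others by Lemma~\ref{lem:lists} with
$b=k^{70}$, and return the resulting linear combination.

\paragraph{Step 2: the error.}
Recall that $e^{\lambda T}\|M_\cC\|_\lambda\|M_E\|_\lambda=C_\lambda\le R^2Z$, and that
$N^+$ bounds $N$ coefficientwise in absolute value. Lemma~\ref{lem:expand} and
\eqref{eq:F} give
\begin{align*}
 |(FN)[T]-Z|&\le e^{\lambda T}\bigl(\|F-M_\cC\|_\lambda\|N^+\|_\lambda
   +\|M_\cC\|_\lambda\|N-M_E\|_\lambda\bigr)\le5R^{-3}Z,\\
 (FN^+)[T]&\le8Z+4R^{-3}Z\le9Z .
\end{align*}
The series $N$ and $N^+$ have no negative exponents and have constant term $1$. So these
two bounds imply $0<F[T]\le9Z$, and Proposition~\ref{prop:table} applies.

The coefficients of $N^+$ sum to at most $2^{|I|}\cdot O(K)\,n^{K+6D}\le2^{k^{68}}$.
Replacing $F$ by $\omega L_0$ thus changes $(FN)[T]$ by at most
\[
 2\zeta(FN^+)[T]+2^{k^{68}-k^{69}}F[T]\le19\zeta Z .
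\]
The absolute values of the terms that we estimate sum to $\omega(L_0N^+)[T]\le9Z$, so
sampling adds at most $9\zeta Z$. Including floating-point rounding, the total error is
at most $30\zeta Z<\varepsilon Z/2$. All the failure probabilities so far add up to
$o(1)$.

\paragraph{Step 3: the running time.}
Each query to a list costs $\tO(k^{70})$. The $O(k^{33})$ calls to
Lemma~\ref{lem:lists} therefore cost
\[
 \tO\bigl(k^{33}\cdot k^{490}\cdot k^{70}/\varepsilon\bigr)\le k^{600}/\varepsilon\le R .
\]
On the success events, every other step takes time $O(R)$; for the randomized sort this
holds in expectation. Stop the algorithm after a large constant times $R$ steps. By
Markov's inequality this adds at most $1/10$ to the failure probability, which stays
below $1/3$. Finally, $R=O_\delta(n+\varepsilon^{-(1+\delta)})$.
\end{proof}

\section{Discussion}
The exponent $5$ in Lemma~\ref{lem:local} can be replaced by any constant, and a prefix
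count of the core still takes polylogarithmic time. The factor $1/\varepsilon$ arises
only in the number of quantiles of the core and in Lemma~\ref{lem:lists}. Both are
needed only to combine the core with the exceptional items.

We have not optimized the powers of $k$, and the dependence of the constant factor on
$\delta$ makes the algorithm impractical. The method also does not reach time
$\tO(n+\varepsilon^{-1})$. Our bound on the dimension is of order $\log R/\log k$, so
keeping it constant forces $k$ to be a power of $R$.

\begin{thebibliography}{99}
\small
\bibitem{AHNR} A.~Andersson, T.~Hagerup, S.~Nilsson and R.~Raman. Sorting in linear time? \emph{STOC} 1995, 427--436.
\bibitem{Babai} L.~Babai. On Lov\'asz' lattice reduction and the nearest lattice point problem. \emph{Combinatorica} 6 (1986), 1--13.
\bibitem{Barvinok} A.~I. Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.} 19 (1994), 769--779.
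\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{CMMZ} L.~Chen, B.~Ma, Y.~Mao and G.~Zhang. Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067, 2026.
\bibitem{DHKW} J.~A. De~Loera, R.~Hemmecke, M.~K\"oppe and R.~Weismantel. Integer polynomial optimization in fixed dimension. \emph{Math. Oper. Res.} 31 (2006), 147--153.
\bibitem{DH} D.~Dolgopyat and Y.~Hafouta. Edgeworth expansions for independent bounded integer valued random variables. arXiv:2011.14852, 2020.
\bibitem{Dyer} M.~Dyer. Approximate counting by dynamic programming. \emph{STOC} 2003, 693--699.
\bibitem{FJ} W.~Feng and C.~Jin. Approximately counting knapsack solutions in subquadratic time. \emph{SODA} 2025.
\bibitem{FT} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7 (1987), 49--65.
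\bibitem{GMW} P.~Gawrychowski, L.~Markin and O.~Weimann. A faster FPTAS for \#Knapsack. \emph{ICALP} 2018.
\bibitem{GKMSVV} P.~Gopalan, A.~Klivans, R.~Meka, D.~\v{S}tefankovi\v{c}, S.~Vempala and E.~Vigoda. An FPTAS for \#Knapsack and related counting problems. \emph{FOCS} 2011, 817--826.
\bibitem{Halasz} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.
\bibitem{HT} Y.~Han and M.~Thorup. Integer sorting in $O(n\sqrt{\log\log n})$ expected time and linear space. \emph{FOCS} 2002, 135--144.
\bibitem{JPS} C.~Jin, J.~Park and B.~Saha. A nearly linear-time FPRAS for counting knapsack. arXiv:2612.19605, 2026.
\bibitem{JPSdet} C.~Jin, J.~Park and B.~Saha. Faster deterministic approximation for counting knapsack. arXiv:2610.14595, 2026.
\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, Jr. and L.~Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261 (1982), 515--534.
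\bibitem{Lenstra} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8 (1983), 538--548.
\bibitem{MS} B.~Morris and A.~Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. \emph{SIAM J. Comput.} 34 (2004), 195--226.
\bibitem{NV} H.~Nguyen and V.~Vu. Optimal inverse Littlewood--Offord theorems. \emph{Adv. Math.} 226 (2011), 5298--5319.
\bibitem{TVinv} T.~Tao and V.~Vu. Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.} 169 (2009), 595--632.
\bibitem{TVjohn} T.~Tao and V.~Vu. John-type theorems for generalized arithmetic progressions and iterated sumsets. \emph{Adv. Math.} 219 (2008), 428--449.
\end{thebibliography}
\end{document}
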